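\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{rem}[tm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SA}{{\tt Ste}^{\circledast}}
\newcommand{\Epi}{\operatorname{\sf Epi}}
\newcommand{\Env}{\operatorname{\sf Env}}
\newcommand{\Mor}{\operatorname{\sf Mor}}
\newcommand{\card}{\operatorname{\sf card}}
\newcommand{\supp}{\operatorname{\sf supp}}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{ENVELOPES WITHOUT CO-WELL-POWEREDNESS,\\ WITH APPLICATIONS TO STEREOTYPE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

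The Arens--Michael envelope, which goes back to J.~L.~Taylor \cite{Taylor}, enlarges a topological algebra as far as its Banach representations allow. S.~S.~Akbarov \cite{Ak} turned this idea into a categorical construction, the envelope $\Env_\varPhi^\varOmega$ in a class of morphisms $\varOmega$ with respect to a class of tests $\varPhi$. His main theorem says that in a category ${\tt K}$ the envelope exists and is a functor under four conditions:
\begin{itemize}
\item[] RE.1: ${\tt K}$ has projective limits;
\item[] RE.2: $\varOmega$ is monomorphically complementable;
\item[] RE.3: ${\tt K}$ is co-well-powered in $\varOmega$;
\item[] RE.4: $\varPhi$ is a right ideal, and every object is the domain of a test.
\end{itemize}
If moreover $\varOmega$ pushes $\varPhi$, the functor is idempotent.

The principal application is to the category $\SA$ of stereotype algebras. For dense epimorphisms RE.3 is evident there, and the holomorphic and continuous envelopes are defined in that class \cite{Ak,Ak2}. For the class $\Epi$ of all epimorphisms, RE.3 is explicitly left undecided in \cite{Ak} (subsection ``Nodal decomposition, envelope and refinement in $\SA$''), and the envelope is constructed with respect to a \emph{set} of tests. The next theorem of that subsection nevertheless asserts, by reference to the main theorem, that $\Env_\varPhi^{\Epi}$ exists for every $\varPhi$ satisfying RE.4.

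In this paper we find what can replace RE.3, and we settle both questions about $\SA$.
\begin{itemize}
\item[1)] The main theorem of \cite{Ak} remains true when RE.3 is replaced by a necessary and sufficient condition (Theorems \ref{T:exist} and \ref{T:functor}). In $\SA$ the condition says that the images of the extensions in the test algebras have bounded cardinality (Theorem \ref{T:card}).

\item[2)] This bound holds for an arbitrary \emph{class} of tests whose ranges have jointly continuous multiplication or are Brauner algebras. For such tests the envelope in $\Epi$ exists, and it is a functor if they form a right ideal (Theorem \ref{T:joint}).

\item[3)] The bound can fail. A certain finitely generated algebra has no envelope in $\Epi$ with respect to a certain class of \emph{objects} (Theorem \ref{T:regular}). Here every hypothesis of Akbarov's theorem except RE.3 holds, including pushing. So RE.3 cannot simply be deleted, and the assertion about right ideals quoted above is false.

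\item[4)] The category $\SA$ is not co-well-powered. Every algebra with an analytic disc in its spectrum, for instance $\C[x]$ or the disc algebra, has a proper class of epimorphisms into commutative algebras with respect to which it has no envelope (Theorem \ref{T:disc}). A finitely generated commutative algebra, or the algebra of holomorphic functions on a Stein manifold, has envelopes with respect to all classes of tests if and only if its spectrum is zero-dimensional (Corollary \ref{C:dich}).
\end{itemize}

The counterexamples come from one observation. A field of Hahn series in arbitrarily many variables $t_\alpha$ is a stereotype algebra, and D.~Bernoulli's method for finding the dominant root recovers all the $t_\alpha$ from the countably many power sums $\sum_\alpha t_\alpha^n$ by divisions and limits. No large cardinal hypotheses are involved.

The condition in 1) is a form of P.~Freyd's solution set condition \cite{Freyd}; for the related problem of reflective hulls see \cite{Hoffmann,Hebert}. That part of the paper is formal, and the substance lies in 2)--4). The closest precedents for 3) and 4) known to us are in general topology. H.~Herrlich \cite{Herrlich} found an epireflective category of spaces that is not co-well-powered, and J.~Schr\"oder \cite{Sch1,Sch2} showed that Urysohn spaces are not co-well-powered and have no factorizations of large sources through epimorphisms. The sources of individual techniques are indicated where they are used.

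\section*{Agreements and Notations}

We follow the terminology and the set theory (Morse--Kelley, with global choice) of \cite{Ak}.

\begin{itemize}
\item A class $\varOmega$ is \emph{monomorphically complementable} if it is the class of epimorphisms of an (epi, mono) factorization system. Thus every morphism factors as $\ph=\mu_\ph\e_\ph$ with $\e_\ph\in\varOmega$ and $\mu_\ph$ in the complementary class. If $\chi\sigma=\mu_\ph\alpha$ with $\sigma\in\varOmega$, then $\alpha=\delta\sigma$ for some $\delta$ (the \emph{diagonal property}). Such a class contains the isomorphisms and is stable under compositions, pushouts and wide pushouts. Below, $\varOmega$ is always a class of this kind.

\item A \emph{test} on $X$ is a morphism from $\varPhi$ with domain $X$. An \emph{extension} of $X$ is a morphism $\sigma:X\to X'$ in $\varOmega$ such that every test $\ph$ on $X$ has the form $\ph'\sigma$. The \emph{continuation} $\ph'$ is unique, since $\sigma$ is an epimorphism. An \emph{envelope} is an extension $\rho:X\to E$ which has the form $\upsilon\sigma$ for every extension $\sigma$.

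\item $\varPhi$ is a \emph{right ideal} if $\ph\in\varPhi$ implies $\ph\alpha\in\varPhi$. The class $\varOmega$ \emph{pushes} $\varPhi$ if $\psi\sigma\in\varPhi$ and $\sigma\in\varOmega$ imply $\psi\in\varPhi$. The class $\Mor({\tt K},{\tt L})$ of all morphisms into a class of objects ${\tt L}$ has both properties.

\item For a Hausdorff complex locally convex space $X$, the dual $X^\star$ carries the topology of uniform convergence on totally bounded sets. The space is \emph{stereotype} if $X=X^{\star\star}$. A \emph{stereotype algebra} is a stereotype space with a unital associative multiplication that is hypocontinuous with respect to compact sets. Morphisms are continuous unital homomorphisms, and the zero algebra is allowed. A \emph{Fr\'echet algebra} need not be multiplicatively convex. A \emph{Brauner algebra} is a stereotype algebra whose dual is a Fr\'echet space; it is a countable union of compact sets.
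\end{itemize}

We use the following facts from \cite{Ak,Ak03}.
\begin{itemize}
\item[(S1)] $\SA$ has all small projective and injective limits, and $\Epi$ is monomorphically complementable in it.
\item[(S2)] The pseudosaturation $C^\vartriangle$ of a closed subalgebra $C\subseteq B$ is a stereotype algebra on the same set, and every morphism into $B$ with values in $C$ factors through it. If $I$ is a closed ideal, then $B/I$ embeds densely in a stereotype algebra $(B/I)^\triangledown$.
\item[(S3)] Direct sums and products of stereotype spaces are stereotype. The symmetric monoidal product $\circledast$ linearizes hypocontinuous bilinear maps and commutes with direct sums, and $X\otimes Y$ embeds densely in $X\circledast Y$. Consequently $A\circledast B$ is a stereotype algebra if $A$ and $B$ are, and $T(X)=\bigoplus_{n\ge0}X^{\circledast n}$ is the free stereotype algebra on $X$.
\item[(S4)] Fr\'echet algebras, and algebras with the strongest locally convex topology, are stereotype algebras.
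\end{itemize}
Algebras given by generators and relations carry the strongest locally convex topology. We often use two elementary facts: a subset of infinite cardinality $\mathfrak m$ in a Hausdorff space has closure of cardinality at most $2^{2^{\mathfrak m}}$, and the morphisms from a given algebra into algebras of bounded cardinality form a set up to isomorphism.

\section{Envelopes without co-well-poweredness}

\subsection{Existence}

\paragraph{Bounding sets.}
\begin{itemize}
\item Let us call a \emph{set} $\varPsi$ of morphisms with domain $X$ \emph{bounding} if
\begin{itemize}
\item[(B1)] every test on $X$ has the form $\chi\psi$ with $\psi\in\varPsi$;
\item[(B2)] every $\psi\in\varPsi$ factors through every extension of $X$.
\end{itemize}
\end{itemize}
The members of $\varPsi$ are not required to be tests.

\begin{tm}\label{T:exist}
In a category with products, an object $X$ has an envelope in $\varOmega$ with respect to $\varPhi$ if and only if it has a bounding set $\varPsi$. The envelope is then $\e_\pi$, where $\pi=\prod_{\psi\in\varPsi}\psi$.
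\end{tm}

\begin{proof}
An envelope forms a one-element bounding set. Conversely, $\e_\pi$ is an extension by (B1). If $\sigma$ is any extension, then (B2) gives $\chi\sigma=\pi=\mu_\pi\e_\pi$ for some $\chi$. By the diagonal property, $\e_\pi$ factors through $\sigma$.
\end{proof}

\subsection{Functoriality}

In this subsection we assume that morphisms from $\varOmega$ have pushouts along arbitrary morphisms.

\paragraph{Absorption of epimorphisms.}
The next lemma is responsible both for functoriality and for our counterexamples.

\begin{lm}\label{L:absorb}
Let $\rho:X\to E$ be an envelope, let $\e:U\to V$ belong to $\varOmega$, and let $g:U\to E$ be a morphism. Suppose that for every test $\ph=\ph'\rho$ on $X$ there is a morphism $g_\ph$ with $\ph'g=g_\ph\e$. Then $g=\bar g\e$ for some $\bar g:V\to E$, and $\ph'\bar g=g_\ph$ for every test $\ph$.
\end{lm}

\begin{proof}
Form the pushout $\e_1g=g_1\e$, where $\e_1:E\to E_1$. Then $\e_1\in\varOmega$ and every $\ph'$ factors through $\e_1$, so $\e_1\rho$ is an extension. Hence $\upsilon\e_1\rho=\rho$ for some $\upsilon$, and $\upsilon\e_1=1_E$. Put $\bar g=\upsilon g_1$. The last assertion holds because $\e$ is an epimorphism.
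\end{proof}

\paragraph{The envelope as a functor.}

\begin{tm}\label{T:functor}
Let ${\tt K}$ have products and pushouts of morphisms from $\varOmega$, and let $\varPhi$ be a right ideal. Then $\Env_\varPhi^\varOmega$ can be defined as a functor if and only if every object has a bounding set. If in addition $\varOmega$ pushes $\varPhi$, this functor can be chosen idempotent.
\end{tm}

\begin{proof}
1. Necessity follows from Theorem \ref{T:exist}. For sufficiency, choose envelopes $e_X:X\to E(X)$, taking $e_X=1_X$ whenever $1_X$ is an envelope. Let $\alpha:X\to Y$. For every test $\ph$ on $Y$, the morphism $\ph'e_Y\alpha=\ph\alpha$ is a test on $X$, so it factors through $e_X$. Lemma \ref{L:absorb} with $\e=e_X$ and $g=e_Y\alpha$ gives $E(\alpha)$ such that $E(\alpha)e_X=e_Y\alpha$. This morphism is unique, so $E$ is a functor.

2. If $\varOmega$ pushes $\varPhi$, the continuations of tests to $E(X)$ are tests. Hence for any extension $\sigma$ of $E(X)$ the composition $\sigma e_X$ is an extension of $X$. It follows that the epimorphism $\sigma$ has a left inverse and is an isomorphism. Thus $1_{E(X)}$ is an envelope, and $E(E(X))=E(X)$.
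\end{proof}

\begin{rem}\label{R:RE}
Conditions RE.1--RE.3 imply the assumptions on pushouts and bounding sets, so Theorem \ref{T:functor} contains the existence, functoriality and idempotence statements of the main theorem of \cite{Ak}.

Indeed, by RE.3 the morphisms $\e_\ph$, where $\ph$ is a test on $X$, have a set of representatives. This set is bounding by the diagonal property. Next, let $\sigma:X\to X'$ belong to $\varOmega$ and let $\alpha:X\to Y$. Take as tests on $Y$ all $\psi$ such that $\psi\alpha$ factors through $\sigma$. This class is stable under products and under $\psi\mapsto\e_\psi$. So it contains the envelope given by Theorem \ref{T:exist}, and this envelope is the pushout of $\sigma$ along $\alpha$.
\end{rem}

Reversing the arrows gives the corresponding results for refinements.

\section{Existence of envelopes in $\SA$}

\subsection{A criterion in terms of cardinality}

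\begin{tm}\label{T:card}
A stereotype algebra $A$ has an envelope in $\varOmega$ with respect to a class $\varPhi$ if and only if there is a cardinal $\mathfrak m$ such that
\begin{equation}\label{bound}
\card\ph'(A')\le\mathfrak m
\end{equation}
for every extension $A\to A'$ and every test $\ph$ on $A$.
\end{tm}

\begin{proof}
If $E$ is the envelope, every continuation factors through $E$, and we can take $\mathfrak m=\card E$.

Conversely, assume \eqref{bound} with $\mathfrak m$ infinite. For a test $\ph:A\to B$, let $M_\ph\subseteq B$ be the union of the sets $\ph'(A')$ over all extensions. For each element of $M_\ph$ choose an extension that produces it. The wide pushout of this set of extensions is an extension whose image in $B$ is exactly $M_\ph$. So $M_\ph$ is a subalgebra of cardinality at most $\mathfrak m$.

By (S2), $\ph$ and all its continuations factor through $C_\ph=(\overline{M_\ph})^\vartriangle$. Since $\card C_\ph\le2^{2^{\mathfrak m}}$, the morphisms $A\to C_\ph$ have a set of representatives. This set is bounding, and Theorem \ref{T:exist} applies.
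\end{proof}

\subsection{Tests with jointly continuous multiplication}

\paragraph{Epimorphisms into Fr\'echet algebras.}
The following proof combines the usual description of epimorphisms by tensor products (cf.\ \cite{AP}) with a counting argument in the manner of J.~R.~Isbell \cite{Isbell}.

\begin{lm}\label{L:frechet}
For every stereotype algebra $A$ there is a cardinal $\mathfrak m_0$ such that $\card B\le\mathfrak m_0$ whenever $\ph:A\to B$ is an epimorphism in $\SA$ and $B$ is a Fr\'echet algebra.
\end{lm}

\begin{proof}
1. Let $N$ be the quotient of the completed projective tensor product $B\widehat\otimes B$ by the closed span of the elements $u\ph(a)\otimes v-u\otimes\ph(a)v$. This is a Fr\'echet $B$-bimodule, so $B\oplus N$ with $N^2=0$ is a Fr\'echet algebra. The morphisms $b\mapsto(b,0)$ and $b\mapsto(b,\,b\otimes1-1\otimes b)$ into it agree on $\ph(A)$, so they coincide.

Fix an increasing fundamental sequence of seminorms $\|\cdot\|_k$ on $B$. For every $b\in B$ and every $k$ we obtain an identity with finite sums
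\begin{equation}\label{zigzag}
b\otimes1-1\otimes b=\sum_i\big(u_i\ph(a_i)\otimes v_i-u_i\otimes\ph(a_i)v_i\big)+\sum_ju_j'\otimes v_j',
\qquad \sum_j\|u_j'\|_k\|v_j'\|_k<\frac1k .
\end{equation}

2. Choose such identities for all $k$. Let $A_b\subseteq A$ be the countable set of the elements $a_i$ that occur. Let $B_b$ be the separable closed subalgebra generated by $b$ and all the $\ph(a_i),u_i,v_i,u'_j,v'_j$. The isomorphism types of the quadruples $(A_b,B_b,\ph|_{A_b},b)$ lie in a set depending only on $A$.

Suppose that $b$ and $c$ have the same type. Then there is a continuous homomorphism $g:B_b\to B$ that fixes $\ph(A_b)$ pointwise and sends $b$ to $c$. Applying $u\otimes v\mapsto u\,g(v)$ to \eqref{zigzag} gives $b-c=\sum_ju_j'g(v_j')$. The right side tends to zero as $k\to\infty$, so $b=c$.
\end{proof}

\paragraph{The existence theorem.}
\begin{itemize}
\item For a cardinal $\mathfrak n$, denote by ${\tt T}_{\mathfrak n}$ the class of stereotype algebras whose points are separated by morphisms into Fr\'echet algebras and into algebras of cardinality at most $\mathfrak n$.
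\end{itemize}

\begin{tm}\label{T:joint}
Let $\varPhi$ be any class of morphisms with ranges in ${\tt T}_{\mathfrak n}$.
\begin{itemize}
\item[(a)] Every stereotype algebra has an envelope in $\Epi$ with respect to $\varPhi$.
\item[(b)] If $\varPhi$ is a right ideal, this envelope is a functor. If $\varPhi=\Mor(\SA,{\tt L})$ with ${\tt L}\subseteq{\tt T}_{\mathfrak n}$, it is an idempotent functor.
\item[(c)] For $\mathfrak n\ge2^{2^{\mathfrak c}}$, where $\mathfrak c=\card\C$, the class ${\tt T}_{\mathfrak n}$ contains all stereotype algebras with jointly continuous multiplication and all Brauner algebras.
\end{itemize}
\end{tm}

\begin{proof}
1. Let $\sigma:A\to A'$ be an extension and $\ph'$ the continuation of a test. The kernel of $\ph'$ is the intersection of the kernels of morphisms $\chi_i:A'\to C_i$, where each $C_i$ is a Fr\'echet algebra or has cardinality at most $\mathfrak n$. In the Fr\'echet case replace $C_i$ by $\overline{\chi_i(A')}$. Then $\chi_i\sigma$ is an epimorphism, and $\card C_i\le\mathfrak m_0$ by Lemma \ref{L:frechet}.

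So, up to isomorphism, all $\chi_i\sigma$ belong to a set $S$ depending only on $A$ and $\mathfrak n$. If $\chi_i\sigma$ and $\chi_j\sigma$ are isomorphic, then $\chi_i$ and $\chi_j$ have the same kernel, because $\sigma$ is an epimorphism. Hence $\ph'(A')$ embeds as a set in the product of the ranges of the members of $S$. This gives \eqref{bound} and proves (a). Part (b) follows from Theorem \ref{T:functor} and (S1).

2. Suppose the multiplication in $B$ is jointly continuous. Any continuous seminorm is the first term of an increasing sequence of continuous seminorms with $\|uv\|_k\le\|u\|_{k+1}\|v\|_{k+1}$. The Hausdorff completion of $B$ for this sequence is a Fr\'echet algebra, and these completions separate points.

3. Let $B$ be a Brauner algebra and $f\in B^\star$. When $u,v$ run over a compact set, the functionals $b\mapsto f(ubv)$ are equicontinuous, and so form a totally bounded subset of the Fr\'echet space $B^\star$. Therefore the set of all these functionals, with $u,v\in B$, is separable. Their common kernel $I$ is a closed ideal contained in $\ker f$, and it is the common kernel of countably many of them. So $\card B/I\le\mathfrak c$ and $\card(B/I)^\triangledown\le2^{2^{\mathfrak c}}$. These quotients separate points.
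\end{proof}

Every set of tests is covered by Theorem \ref{T:joint}. For a class of test algebras that is stable under passing to closed subalgebras, (a) already follows from \cite{Ak}, since all tests on $A$ then factor through a set of tests. No such stability is required here.

\section{Algebras without envelopes}

\subsection{Hahn fields as stereotype algebras}

\paragraph{The topology.}
Let $G$ be a linearly ordered abelian group. The series $u=\sum_{g\in G}u(g)t^g$ with complex coefficients and well-ordered support form a field $H(G)$ \cite{Hahn}. Let $G^{\rm op}$ be $G$ with the reverse order. If $u\in H(G)$ and $v\in H(G^{\rm op})$, then $\supp u\cap\supp v$ is finite. We give $H(G)$ the seminorms
\[
\|u\|_v=\sum_{g\in G}|u(g)v(g)|,\qquad v\in H(G^{\rm op}).
\]
This is K\"othe's normal topology \cite[\S30]{Koethe}. The duality between well-ordered and reversely well-ordered supports appears in \cite{BCJS}, in the language of Ehrhard's finiteness spaces, and in \cite{Freni}.

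\begin{itemize}
\item A family $(u_i)_{i\in I}$ in $H(G)$ is \emph{summable} if $\bigcup_i\supp u_i$ is well-ordered and each $g\in G$ lies in only finitely many of the supports.
\end{itemize}

\medskip
\centerline{\bf Properties of Hahn fields:}
\begin{itemize}
\item[$1^\circ$.] {\it A summable family defines a continuous linear map $\C^I\to H(G)$, $(c_i)\mapsto\sum c_iu_i$.}
\item[$2^\circ$.] {\it $H(G)$ is a stereotype algebra in which the series with finite support are dense.}
\item[$3^\circ$.] {\it Let $S\subseteq G$ be a well-ordered set of positive elements, and let $mS=S+\dots+S$ ($m$ terms). Then $\bigcup_{m\ge1}mS$ is well-ordered, and each $g\in G$ lies in only finitely many $mS$.}
\end{itemize}

\begin{proof}
Property $3^\circ$ is B.~H.~Neumann's lemma \cite{Neumann}.

1. If $W\subseteq G$ is well-ordered, each seminorm involves only finitely many points of $W$. So the topology induced on $\C^W$ is the product topology. This proves $1^\circ$. It also shows that the boxes $\varPi(u)=\{u':|u'|\le|u|\}$, $u\in H(G)$, are compact.

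2. Every bounded set $M$ lies in a box. Indeed, put $u(g)=\sup_{u'\in M}|u'(g)|$. If $\supp u$ contained a strictly decreasing sequence $(g_n)$, then $\|\cdot\|_v$ would be unbounded on $M$ for $v=\sum_n n\,u(g_n)^{-1}t^{g_n}$. Hence $u\in H(G)$.

3. A series is at $\|\cdot\|_v$-distance zero from its truncation to $\supp v$, which is a finite sum. This gives the density statement. It also shows that the continuous functionals are exactly the maps $u\mapsto\sum u(g)v(g)$ with $v\in H(G^{\rm op})$. The supremum of the modulus of this functional on $\varPi(u)$ is $\sum|u(g)v(g)|$. So $H(G)^\star=H(G^{\rm op})$ as locally convex spaces, and by symmetry $H(G)$ is stereotype.

4. For $u'\in\varPi(u)$ and any $w$ we have $\|u'w\|_v\le\|w\|_{v'}$, where $v'(h)=\sum_g|u(g)v(g+h)|$. The series $v'$ is the product of $\sum|u(g)|t^{-g}$ and $\sum|v(g)|t^g$, so it belongs to $H(G^{\rm op})$. Thus the multiplication is hypocontinuous.
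\end{proof}

\paragraph{Power sums.}
For an infinite ordinal $\kappa$, let $G_\kappa$ be the free abelian group with basis $(\gamma_\alpha)_{\alpha<\kappa}$, ordered by the sign of the last nonzero coordinate. Then $0<\gamma_0<\gamma_1<\cdots$. Put $F_\kappa=H(G_\kappa)$, and set $t_\alpha=t^{\gamma_\alpha}$ for $\alpha<\kappa$ and $t_\alpha=0$ for $\alpha\ge\kappa$. For $u\in F_\kappa$ write $u^\#=u^{-1}$ if $u\ne0$, and $0^\#=0$. For $n\ge1$ and any ordinal $\alpha$ define
\begin{equation}\label{tails}
p_n=\sum_{\beta<\kappa}t_\beta^n,\qquad
r_{\alpha,n}=p_n-\sum_{\beta<\alpha}t_\beta^n,\qquad
q_{\alpha,n}=r_{\alpha,n+1}\,r_{\alpha,n}^\# .
\end{equation}
The families summed here are summable.

The $p_n$ are algebraically independent over $\C$. Indeed, on series with nonnegative exponents the substitution $t_\beta=0$ for $\beta\ge m$ is a homomorphism. It turns $p_1,\dots,p_m$ into the first $m$ power sums in $m$ variables.

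\begin{lm}\label{L:bern}
For every $\alpha$ the family $(q_{\alpha,n+1}-q_{\alpha,n})_{n\ge1}$ is summable, and
\[
t_\alpha=q_{\alpha,1}+\sum_{n\ge1}(q_{\alpha,n+1}-q_{\alpha,n}).
\]
\end{lm}

\begin{proof}
For $\alpha\ge\kappa$ all terms vanish. Let $\alpha<\kappa$. The set $S=\{\gamma_\beta-\gamma_\alpha:\alpha<\beta<\kappa\}$ is well-ordered and consists of positive elements. We have $r_{\alpha,n}=t_\alpha^n(1+s_n)$ with $\supp s_n\subseteq nS$. Hence
\[
q_{\alpha,n}-t_\alpha=t_\alpha(s_{n+1}-s_n)\sum_{i\ge0}(-s_n)^i
\]
is supported in $\gamma_\alpha+\bigcup_{m\ge n}mS$. By $3^\circ$ the family $(q_{\alpha,n}-t_\alpha)_n$ is summable. So the family of differences is summable too, and its sum telescopes.
\end{proof}

\begin{cor}\label{C:epi}
For every $\kappa$, the morphism $\C[X_1,X_2,\dots]\to F_\kappa$, $X_n\mapsto p_n$, is an epimorphism. In particular, $\SA$ is not co-well-powered.
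\end{cor}

\begin{proof}
The set on which two morphisms from $F_\kappa$ agree is a closed subfield. If it contains all $p_n$, then by \eqref{tails}, Lemma \ref{L:bern} and transfinite induction it contains all $t_\alpha$. It is then the whole field by $2^\circ$. Finally, $\card F_\kappa\ge\card\kappa$.
\end{proof}

\paragraph{An obstruction to the existence of envelopes.}
The recovery of $t_\alpha$ above uses the same formulas for all $\kappa$. An envelope would have to carry it out in all these fields at once.

\begin{prop}\label{P:obstr}
Let $A\to A'$ be an extension in $\Epi$ with respect to $\varPhi$, and let $\xi_1,\xi_2,\ldots\in A'$. Suppose that to each test $\ph:A\to B$ there correspond an infinite ordinal $\kappa(\ph)$ and a morphism $\iota_\ph:F_{\kappa(\ph)}\to B$ such that
\[
\ph'(\xi_n)=\iota_\ph(p_n),\qquad n\ge1.
\]
Suppose also that $\kappa(\ph)$ is unbounded on the tests with $B\ne0$. Then $A$ has no envelope in $\Epi$ with respect to $\varPhi$.
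\end{prop}

\begin{proof}
Assume that $A\to E$ is an envelope, and let $\ph'$ now denote continuations to $E$. Say that a family $u=(u_\kappa)_\kappa$, with $u_\kappa\in F_\kappa$, is \emph{represented} by $b\in E$ if $\ph'(b)=\iota_\ph(u_{\kappa(\ph)})$ for all tests $\ph$. Represented families are stable under the algebra operations. The family $p_n$ is represented by the image of $\xi_n$ in $E$.

1. \emph{If $u$ is represented, then so is $u^\#$.} Consider
\[
\e:\C[y]\to\C\times\C[y,y^{-1}],\qquad y\mapsto(0,y).
\]
The range is generated by $a=(0,y)$ and $a^\#=(0,y^{-1})$. In any ring, for a given $a$ the equations $ac=ca$, $aca=a$, $cac=c$ have at most one solution $c$. Hence $\e$ is an epimorphism.

Let $g:\C[y]\to E$ send $y$ to a representative of $u$. The morphism $\C[y]\to F_\kappa$, $y\mapsto u_\kappa$, factors through $\e$, with $a^\#\mapsto u_\kappa^\#$. Composing with $\iota_\ph$, we see that Lemma \ref{L:absorb} applies. The element $\bar g(a^\#)$ represents $u^\#$.

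2. \emph{If $(u^i)_{i\in I}$ is a set of represented families that is summable in each $F_\kappa$, then $\sum_iu^i$ is represented.} The direct sum $\C^{(I)}$ is dense in $\C^I$, so $\e:T(\C^{(I)})\to T(\C^I)$ is an epimorphism. Let $g:T(\C^{(I)})\to E$ send the $i$-th basis vector to a representative of $u^i$. By $1^\circ$, each $\ph'g$ factors through $\e$. By Lemma \ref{L:absorb}, the image under $\bar g$ of the vector $(1)_{i\in I}\in\C^I$ represents the sum.

3. We show by induction that each family $t_\alpha$ is represented. If this holds for all $\beta<\alpha$, then $r_{\alpha,n}$ is represented by step 2, and $q_{\alpha,n}$ by step 1. Then $t_\alpha$ is represented by Lemma \ref{L:bern} and step 2.

Given $\alpha\ne\beta$, choose a test with $B\ne0$ and $\kappa(\ph)>\alpha,\beta$. The morphism $\iota_\ph$ is injective because its domain is a field. So $t_\alpha$ and $t_\beta$ cannot have the same representative. Thus the set $E$ contains distinct elements for all ordinals, which is impossible.
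\end{proof}

\subsection{A class of objects with no envelope}

With respect to a class of objects, \emph{every} morphism into these objects is a test. We therefore need algebras in which the power sums can be recognized algebraically.

\paragraph{A unit equation.}
Let $\varGamma\subseteq F_\kappa^\times$ be the group generated by the elements $p_m$ and $p_m+m+1$, $m\ge1$.

\begin{lm}\label{L:unit}
Let $n\ge1$. If $U$ and $U+n+1$ both belong to $\varGamma$, then $U=p_n$.
\end{lm}

\begin{proof}
We regard the $p_m$ as independent complex variables. Elements of $\varGamma$ have no zeros or poles in the domain where $p_m\notin\{0,-m-1\}$ for all $m$. So $U$ omits the value $-n-1$ there. The only constant in $\varGamma$ is $1$, so $U$ is not constant.

The function $U$ is a product of functions of single variables, and each nonconstant factor takes all but finitely many values. If there were two nonconstant factors, $U$ would take the value $-n-1$. Hence $U=p^i(p+c)^j$, where $p=p_m$ and $c=m+1$ for some $m$.

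Let $d$ be the degree of $U$ as a map of the Riemann sphere. By the Riemann--Hurwitz formula, the preimage of $\{0,\infty,-n-1\}$ has at least $3d-(2d-2)=d+2$ points. This preimage lies in $\{0,\infty,-c\}$. So $d=1$, and $U$ equals $-n-1$ at the one point of this triple that is neither its zero nor its pole. For
\[
U=p,\quad p^{-1},\quad p+c,\quad (p+c)^{-1},\quad \big(p/(p+c)\big)^{\pm1}
\]
the values at that point are $-c,\ -1/c,\ c,\ 1/c,\ 1$ respectively. Therefore $U=p$ and $m=n$.
\end{proof}

\paragraph{The algebras $A_0$ and $D_\kappa$.}
Write $[u,v]=uvu^{-1}v^{-1}$. Let $A_0$ be the algebra generated by invertible elements $a,b,s$ subject to the relations
\begin{equation}\label{A0}
[b,s^nbs^{-n}]=[a,s^nas^{-n}]+n+1,\qquad n\ge1 .
\end{equation}
The use of such commutators to obtain infinitely many central elements from finitely many generators follows P.~Hall \cite{Hall}.

Let $D_\kappa$ be the $F_\kappa$-algebra generated by invertible elements $a_i,b_i$ $(i\in\Z)$ and $s$, with the relations
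\begin{gather*}
[a_i,a_{i+n}]=p_n,\qquad [b_i,b_{i+n}]=p_n+n+1\quad(n\ge1),\qquad a_ib_j=b_ja_i,\\
sa_is^{-1}=a_{i+1},\qquad sb_is^{-1}=b_{i+1}.
\end{gather*}
It is obtained from $F_\kappa$ by successive skew Laurent extensions: first by the $a_i$ and $b_i$, and then by $s$ with respect to the shift automorphism. So the ordered Laurent monomials $w$ in the generators form a basis over the central subfield $F_\kappa$. The product of two ordered monomials is an ordered monomial times an element of $\varGamma$.

We give $D_\kappa=\bigoplus_wF_\kappa w$ the direct sum topology. By (S3) it is a stereotype algebra.

\begin{tm}\label{T:regular}
Let ${\tt L}$ consist of the zero algebra and the algebras $D_\kappa$ for all infinite ordinals $\kappa$. The classes $\Epi$ and $\varPhi=\Mor(\SA,{\tt L})$ satisfy {\rm RE.1}, {\rm RE.2} and {\rm RE.4}, and $\Epi$ pushes $\varPhi$. The algebra $A_0$ has no envelope in $\Epi$ with respect to $\varPhi$.
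\end{tm}

\begin{proof}
The first assertion follows from (S1) and the fact that every algebra maps to zero.

In a skew Laurent extension of a domain, every unit is a unit of the coefficient ring times a power of the variable, as one sees by comparing the highest and lowest terms. So the units of $D_\kappa$ are the elements $uw$ with $u\in F_\kappa^\times$. Since $F_\kappa$ is central, every commutator of units lies in the group $\bigcup_w\varGamma w$.

Let $\ph:A_0\to D_\kappa$ be any morphism, and put $\xi_n=[a,s^nas^{-n}]$. By \eqref{A0}, both $\ph(\xi_n)$ and $\ph(\xi_n)+n+1$ lie in this group. Comparing coefficients in the monomial basis shows that both lie in $\varGamma$. By Lemma \ref{L:unit}, $\ph(\xi_n)=p_n$.

For every $\kappa$ such a morphism exists, namely $a\mapsto a_0$, $b\mapsto b_0$, $s\mapsto s$. Now apply Proposition \ref{P:obstr} to the identity extension of $A_0$. For $\iota_\ph$ take the inclusion $F_\kappa\to D_\kappa$, and for the zero test take $F_\omega\to0$.
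\end{proof}

\subsection{Algebras with an analytic disc}

\paragraph{A singly generated Banach algebra.}
Let $P$ be the Fr\'echet algebra of all formal power series in $X_1,X_2,\dots$, with coefficientwise convergence. The next lemma replaces these countably many variables by one quasinilpotent element. The device of making sparse powers approach prescribed elements is familiar from monothetic groups \cite{Rolewicz} and from C.~J.~Read's operators \cite{Read}.

\begin{lm}\label{L:R}
There are a commutative unital Banach algebra $R$, a quasinilpotent $x\in R$ with $\C[x]$ dense in $R$, elements $f_1,f_2,\ldots\in R$, and a continuous linear map $\lambda:R\to P$ such that
\begin{equation}\label{lambda}
\lambda(1)=1,\qquad\lambda(f_jr)=X_j\lambda(r)\quad(r\in R,\ j\ge1).
\end{equation}
\end{lm}

\begin{proof}
1. Put $N_i=(i+1)!$ for $i\ge0$. Fix a sequence $j(0),j(1),\dots$ in which every positive integer occurs infinitely often. On the polynomial algebra $\mathcal A=\C[y_0,y_1,\dots;f_1,f_2,\dots]$ take the weighted $\ell^1$-norm in which the monomials have norms
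\[
\|y^mf^\nu\|=\prod_i2^{-im_i}.
\]
This norm is submultiplicative. Put $z_i=y_i+f_{j(i)}$. Let $R$ be the quotient of the completion of $\mathcal A$ by the closed ideal generated by the elements
\begin{equation}\label{rel}
z_i^{i+2}-4^{-N_{i+1}}z_{i+1},\qquad i\ge0 .
\end{equation}
Let $x$ be the class of $z_0$. By induction, $z_i=(4^ix)^{N_i}$ in $R$. Since $\|z_i\|\le2$, the element $x$ is quasinilpotent. Since $\|z_i-f_{j(i)}\|\le2^{-i}$, all $f_j$, and hence all $y_i$, lie in the closure of $\C[x]$. So $\C[x]$ is dense.

2. For a multi-index $a=(a_0,a_1,\dots)$, write $\sum a_iN_i$ in the factorial number system. The carries $k_i$ and the digits $d_i$ are given by
\begin{equation}\label{carry}
k_i=\Big\lfloor\frac{a_0N_0+\dots+a_iN_i}{N_{i+1}}\Big\rfloor,\qquad
a_i+k_{i-1}=d_i+(i+2)k_i,\qquad k_{-1}=0 .
\end{equation}
The monomials $z^af^\nu$ form a basis of $\mathcal A$. Define
\[
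\lambda(z^af^\nu)=w(a)\,X^\nu\prod_iX_{j(i)}^{d_i},\qquad w(a)=\prod_i4^{-N_{i+1}k_i}.
\]
Then \eqref{lambda} holds on $\mathcal A$. The monomials $z^az_i^{i+2}$ and $z^az_{i+1}$ have the same digits and the same carries, except that $k_i$ is greater by one for the first of them. So $\lambda$ vanishes on the ideal of $\mathcal A$ generated by \eqref{rel}.

It remains to prove that $\lambda$ is continuous. By \eqref{lambda}, it suffices to show that for all $m$ and $\ell$
\begin{equation}\label{est}
\text{each coefficient of degree $\le\ell$ in $\lambda(y^m)$ has modulus at most }2^{\ell(\ell+1)}\|y^m\| .
\end{equation}

3. Let $m\ne0$, and let $n$ be the largest index with $m_n>0$. Expand
\[
y^m=\sum_{a\le m}z^a\prod_i\binom{m_i}{a_i}(-f_{j(i)})^{m_i-a_i}.
\]
Under $\lambda$, the term indexed by $a$ becomes a multiple of a monomial of degree $\sum e_i$, where $e_i=m_i-a_i+d_i\ge0$. Call $a$ \emph{relevant} if $\sum e_i\le\ell$. Only relevant $a$ contribute to \eqref{est}.

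By \eqref{carry}, $(i+2)k_i\ge m_i-e_i$. Also $N_{i+1}\ge(i+1)(i+2)$. Put $\theta(a)=\prod_{i\le n}2^{-(i+1)(i+2)k_i}$ and $|m|=\sum m_i$. For relevant $a$ we get
\[
w(a)\le\theta(a)\prod_{i\le n}2^{-(i+1)(m_i-e_i)}\le\theta(a)\,2^{(n+1)\ell}\,2^{-|m|}\,\|y^m\| .
\]
The products of binomial coefficients add up to $2^{|m|}$. So the coefficients in question are bounded by $2^{(n+1)\ell}\|y^m\|\max\theta(a)$, where the maximum is over relevant $a$. This proves \eqref{est} if $n\le\ell$. It also proves \eqref{est} if $n>\ell$ and every relevant $a$ has $k_{n-1}+k_n>0$, because then $\theta(a)\le2^{-n(n+1)}$.

4. In the remaining case $n>\ell$, and some relevant $a$ has $k_{n-1}=k_n=0$. For this $a$ we have $\sum_{i<n}a_iN_i=\sum_{i<n}d_iN_i$ and $a_n=d_n$. Therefore
\[
\sum_{i<n}m_iN_i=\sum_{i<n}e_iN_i\le\ell N_{n-1}<N_n,\qquad m_n=e_n\le\ell<n+2 .
\]
It follows that \emph{every} $a\le m$ has $k_{n-1}=k_n=0$ and $d_n=a_n$. So in the expansion of $y^m$ the map $\lambda$ simply replaces both $z_n$ and $f_{j(n)}$ by $X_{j(n)}$. Writing $y^m=y^{m'}y_n^{m_n}$, we get
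\[
\lambda(y^m)=\lambda(y^{m'})\,(X_{j(n)}-X_{j(n)})^{m_n}=0 .
\]
This completes the proof of \eqref{est}.
\end{proof}

\paragraph{Adjoining a Hahn field.}
Let $I$ be the closed ideal of $R\circledast F_\kappa$ generated by the elements $f_j\circledast1-1\circledast p_j$, and put
\[
R_\kappa=\big((R\circledast F_\kappa)/I\big)^\triangledown .
\]
This is a commutative stereotype algebra. It comes with morphisms $\chi_\kappa:R\to R_\kappa$ and $\iota_\kappa:F_\kappa\to R_\kappa$ such that $\chi_\kappa(f_j)=\iota_\kappa(p_j)$.

\begin{lm}\label{L:Rk}
The algebra $R_\kappa$ is nonzero, and $\chi_\kappa$ is an epimorphism.
\end{lm}

\begin{proof}
The monomial $p^\nu=\prod p_j^{\nu_j}$ is supported in $mS$, where $S=\{\gamma_\alpha:\alpha<\kappa\}$ and $m=\sum j\nu_j$. For each $m$ there are finitely many such $\nu$. By $3^\circ$ and $1^\circ$, the rule $X^\nu\mapsto p^\nu$ extends to a continuous linear map $\pi:P\to F_\kappa$, and $\pi(X_jh)=p_j\pi(h)$ for $h\in P$.

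The formula $r\circledast u\mapsto\pi(\lambda(r))\,u$ defines a continuous linear map $R\circledast F_\kappa\to F_\kappa$. By \eqref{lambda} it vanishes on $I$ and sends $1$ to $1$. So $R_\kappa\ne0$.

Two morphisms that agree on $\chi_\kappa(R)$ agree on all $\iota_\kappa(p_j)$, and hence on $\iota_\kappa(F_\kappa)$ by Corollary \ref{C:epi}. These two images generate a dense subalgebra of $R_\kappa$, so the morphisms coincide.
\end{proof}

\begin{itemize}
\item Let $\Delta$ be the open unit disc. We say that a stereotype algebra $A$ has an \emph{analytic disc} in its spectrum if there is a morphism $A\to\mathcal O(\Delta)$ whose image contains a nonconstant function.
\end{itemize}

\begin{tm}\label{T:disc}
Suppose that $A$ has an analytic disc in its spectrum, or that $A=R$. Then for every infinite ordinal $\kappa$ there is an epimorphism $\ph_\kappa:A\to R_\kappa$, and $\card R_\kappa\ge\card\kappa$. The algebra $A$ has no envelope in $\Epi$ with respect to the class of all $\ph_\kappa$.
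\end{tm}

\begin{proof}
We first find a morphism $\sigma:A\to R$ with dense image. For $A=R$ take the identity. Otherwise let $\theta:A\to\mathcal O(\Delta)$ be a morphism with $\theta(a)$ nonconstant. Choose $\zeta\in\Delta$ with $\theta(a)'(\zeta)\ne0$, and subtract a scalar from $a$ so that $\theta(a)(\zeta)=0$. Let $h$ be the local inverse of $\theta(a)$ near $0$ with $h(0)=\zeta$. Since $x$ is quasinilpotent, the holomorphic functional calculus gives a morphism $\sigma(u)=(\theta(u)\circ h)(x)$. It sends $a$ to $x$, so its image is dense.

Put $\ph_\kappa=\chi_\kappa\sigma$. By Lemma \ref{L:Rk}, this is an epimorphism and $\iota_\kappa$ is injective. The morphism $\sigma$ is an extension with respect to the class of all $\ph_\kappa$, and Proposition \ref{P:obstr} applies with $\xi_n=f_n$.
\end{proof}

\paragraph{Affine and Stein algebras.}

\begin{cor}\label{C:dich}
Let $A$ be a finitely generated commutative algebra, or the algebra $\mathcal O(M)$ of a Stein manifold $M$. The following conditions are equivalent:
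\begin{itemize}
\item[(i)] $A$ has an envelope in $\Epi$ with respect to every class of morphisms;
\item[(ii)] the epimorphisms from $A$ form a set up to isomorphism;
\item[(iii)] every epimorphism from $A$ has dense image;
\item[(iv)] the spectrum of $A$ is zero-dimensional.
\end{itemize}
\end{cor}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow by counting and from Theorem \ref{T:card}. If the spectrum has a component of positive dimension, then a smooth point of that component, with its reduced structure, lies on an analytic disc. So Theorem \ref{T:disc} gives (i)$\Rightarrow$(iv).

Assume (iv). Then $A$ is a product of finite-dimensional local algebras $e_iA$, where the $e_i$ are idempotents. Let $J_i$ be the nilpotent maximal ideal of $e_iA$. Take an epimorphism $A\to B$, which we suppress in the notation. Conjugation by a unit of $A$ fixes the image of $A$, so it is the identity on $B$. Since the units span $A$, the image of $A$ is central.

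Let $B_i=(B/I_i)^\triangledown$, where $I_i$ is the closure of $(1-e_i)B+J_iB$. The morphism $\C\to B_i$ is an epimorphism. Hence $b\circledast1=1\circledast b$ for all $b\in B_i$, and so $B_i=\C\cdot1$ by (S3). Consequently $\C e_i+J_iB$ is dense in $e_iB$. Iterating and using the nilpotence of $J_i$, we find that the image of $e_iA$ is dense in $e_iB$. Finally $b=\sum_ie_ib$ for every $b\in B$, which gives (iii).
\end{proof}

\begin{ex}
Without commutativity, even a finite-dimensional algebra can fail to have an envelope. Let $A\subseteq M_2(R)$ be the span of $e_{11},e_{22},e_{12},xe_{12}$. This is the four-dimensional Kronecker algebra. If two morphisms $g,g'$ from $M_2(R)$ agree on $A$, then
\[
g(e_{21})=g(e_{21})g'(e_{12}e_{21})=g(e_{21}e_{12})g'(e_{21})=g'(e_{21}).
\]
So they agree on the dense subalgebra $M_2(\C[x])$, and $A\to M_2(R)$ is an epimorphism. By Proposition \ref{P:obstr} with the scalar matrices $\xi_n=f_n\cdot1$, the algebra $A$ has no envelope in $\Epi$ with respect to the morphisms $A\to M_2(R_\kappa)$.
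\end{ex}

\begin{rem}
In Theorem \ref{T:disc} the tests are particular morphisms, whereas in Theorem \ref{T:regular} they are all morphisms into a class of objects. We do not know whether $\C[x]$ itself has an envelope in $\Epi$ with respect to every class of objects. The envelopes of \cite{Ak} in the class of dense epimorphisms, including the holomorphic and the continuous envelope, are not affected by our counterexamples.
\end{rem}

\end{document}
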